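# Difference closures exist: a Steinitz theorem for difference-closed fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a countable difference-closed field is determined up to isomorphism by its transformally algebraic part and its transformal transcendence degree. The same holds in every cardinality for fields with the countable closure property. Each such field is the unique difference closure of a field of difference rational functions. This answers Chatzidakis's question whether a field that is not difference-closed can have a difference closure. We also construct algebraically closed examples in every characteristic, prove a general existence and uniqueness theorem in characteristic 0, and show that her conjecture on κ-closures in characteristic $p$ fails when $\kappa^{<\kappa}=\kappa$. The main tool is an isolation theorem for types in ACFA.

## 1. Introduction

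A *difference field* is a field with an automorphism $\sigma$. It is *difference-closed* if it is existentially closed, that is, a model of the theory ACFA [CH]. A *difference closure* of $K$ is a difference-closed extension that embeds over $K$ into every difference-closed extension of $K$.

### Previous results

Differential fields of characteristic 0 have unique differential closures, by theorems of Blum and Shelah. Singer asked whether the same holds for difference fields. Chatzidakis [C1] showed that existence can fail, even for algebraically closed fields with pseudo-finite fixed field. In [C2] she showed that theories of pseudo-finite fields have prime models only in the trivial case.

The best positive result concerns closures within the class of $\kappa$-saturated models. A *$\kappa$-closure* of $K$ is a $\kappa$-saturated model of ACFA containing $K$ that embeds over $K$ into every other such model. For $\kappa=\aleph_\varepsilon$, saturation means that all 1-types over algebraic closures of finite sets are realized.

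**Fact 1.1** ([C1, Theorem 3.17]). *Let $\kappa$ be an uncountable cardinal or $\aleph_\varepsilon$. An algebraically closed difference field $K$ of characteristic 0 whose fixed field is pseudo-finite and $\kappa$-saturated has a $\kappa$-closure, unique up to $K$-isomorphism.*

Usvyatsov [U] later placed $\mathrm{ACFA}_0$ in the general theory of stability over a predicate. Chatzidakis left two problems, which to my knowledge have remained open.

- **Question** [C1, 1.5]. Is there any difference field that is not difference-closed but has a difference closure?
- **Conjecture** [C1, Introduction]. In characteristic $p>0$, a difference field has no $\kappa$-closure unless it has cardinality $<\kappa$ or is already a $\kappa$-saturated model.

### New results

We write *σ-algebraic* for "transformally algebraic", and use *σ-independent* and *σ-transcendence basis* similarly. The difference field generated by $a$ over $k$ is $k\langle a\rangle=k(\sigma^i a:i\in\mathbb Z)$, and $\Delta$ denotes σ-transcendence degree. We write
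$$k\le L$$
if $k\subseteq L$ and every element of $L$ that is σ-algebraic over $k$ lies in $k$. We write $L^\circ$ for the field of elements of $L$ that are σ-algebraic over the prime field. Thus $L^\circ\le L$.

The characteristic is arbitrary unless stated otherwise.

**Theorem A (isolation).** *Let $k$ be an algebraically closed difference field, and let $b$ be a finite tuple in a model of ACFA with $k\le k\langle b\rangle$. There is a formula $\theta\in\operatorname{tp}(b/k)$ such that every solution $b'$ of $\theta$ with $\Delta(b'/k)\ge\Delta(b/k)$ realizes $\operatorname{tp}(b/k)$.*

A difference field $M$ has the *countable closure property* if each nonzero one-variable difference polynomial over $M$ has only countably many roots in $M$.

**Theorem B.** *Let $k$ be a countable difference-closed field and $T$ any set of difference indeterminates. Then $k\langle T\rangle$ has a difference closure, unique up to isomorphism over $k\langle T\rangle$. A difference-closed field $M\supseteq k\langle T\rangle$ is this closure if and only if*

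1. *$k\le M$;*
2. *$M$ is σ-algebraic over $k\langle T\rangle$;*
3. *$M$ has the countable closure property.*

Taking $k=M^\circ$, which is difference-closed by Lemma 2.3, gives an analogue of Steinitz's classification of algebraically closed fields.

**Corollary.** *Two difference-closed fields $M,N$ with the countable closure property, for instance two countable ones, are isomorphic if and only if $M^\circ\cong N^\circ$ and $\Delta(M)=\Delta(N)$. Every countable difference-closed field $k=k^\circ$ occurs with every value of $\Delta$.*

The Question also has a positive answer under the two normalizations imposed in [C1].

**Theorem C.** *Every countable difference-closed field is contained in a countable algebraically closed difference field $K$, with pseudo-finite fixed field, such that $K$ is not difference-closed and has a difference closure, unique up to $K$-isomorphism.*

Call an algebraically closed difference field $A$ *full* if, for every finite tuple $e$ in $A$, it realizes every type over $\operatorname{acl}(e)$ of a finite tuple σ-algebraic over $\operatorname{acl}(e)$.

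**Theorem D.** *Let $K$ be an algebraically closed difference field of characteristic 0 such that $K^\circ$ is full. Then $K$ has a difference closure, unique up to $K$-isomorphism.*

For example, if $U$ is an $\aleph_1$-saturated model of $\mathrm{ACFA}_0$, Theorem D applies to every algebraically closed difference field between $U^\circ$ and $U$.

**Proposition E.** *The Conjecture fails for every uncountable $\kappa$ with $\kappa^{<\kappa}=\kappa$. In particular it fails for $\aleph_1$ under the continuum hypothesis.*

The idea behind Theorem A is that $k\le k\langle b\rangle$ forces the past of the sequence $(\sigma^i b)$ to be algebraically independent of its distant future. This controls both the specializations of $b$ and the finite σ-stable extensions of $k\langle b\rangle$. Fact 1.1 is used only for Theorem D.

## 2. Background

We work in a large saturated model $\mathcal U$ of ACFA. Tuples are finite. We use the following standard facts from [CH] and [Co]; see also [C1, §2].

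**(F1)** ACFA is model complete, and $\operatorname{acl}(A)$ is the algebraic closure of the difference field generated by $A$. Isomorphisms between algebraically closed difference subfields of models are elementary.

**(F2)** ACFA is supersimple. Independence $A\downarrow_C B$ means that $\operatorname{acl}(CA)$ and $\operatorname{acl}(CB)$ are linearly disjoint over $\operatorname{acl}(C)$. Let $A=\operatorname{acl}(A)$. The independence theorem holds over $A$, and the quantifier-free part of a type over $A$ determines that of its nonforking extensions. The canonical base of $\operatorname{tp}(a/A)$ is a subfield of $A$ over which the type does not fork. Each of its elements is algebraic over finitely many $A$-independent realizations of the type.

**(F3)** Over any difference field, σ-independent tuples of the same length have the same type.

**(F4)** (Ritt–Raudenbush.) The difference ideals of tuples of a given length over a difference field satisfy the ascending chain condition. The zero set of each is defined by finitely many equations.

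**(F5)** (Babbitt; see [CH, 2.8].) If a difference field $E$ has no proper finite separable σ-stable extension, then all extensions of $\sigma$ to $E^{alg}$ are conjugate over $E$. Hence every embedding of $E$ into $\mathcal U$ is elementary.

**(F6)** Put $b_i=\sigma^i b$. The sequence $\operatorname{trdeg}(b_j/k(b_0,\dots,b_{j-1}))$ is nonincreasing, with eventual value $\Delta(b/k)$.

Note that $k\le k\langle T\rangle$ for σ-independent $T$, because successive transforms of a nonconstant rational function involve new variables.

We also use the classical theory of prime models [TZ]. A countable atomic model over $A$ is prime over $A$, homogeneous over $A$, and unique. A countable set that is atomic over $A$ is constructible over $A$. Constructible models are prime, and are unique by Ressayre's theorem.

**Lemma 2.1.** *Let $A\subseteq B$ be algebraically closed difference fields, and let $B_j$ $(j<\omega)$ be $A$-independent $A$-conjugates of $B$. A type over $A$ with two nonforking extensions to $B$ has infinitely many nonforking extensions to $\operatorname{acl}(\bigcup_j B_j)$.*

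*Proof.* By the independence theorem and compactness, we may prescribe either of the two extensions on each $B_j$. ∎

**Lemma 2.2.** *Let $k\subseteq E$ be difference fields. If $c\in E^{alg}$ is σ-algebraic over $k$, so are the coefficients of its minimal polynomial over $E$. In particular, if $k$ is algebraically closed and $k\le E$, then $k\le E^{alg}$.*

*Proof.* Let $u$ be a transcendence basis of $k\langle c\rangle$ over $k$; it is finite. Let $R$ be the algebraic closure of the field generated over $k$ by the finitely many field conjugates of $u$ over $E$. Then $R$ contains all conjugates over $E$ of all $\sigma^i c$. So it contains all transforms of the coefficients in question. Finally, $\operatorname{trdeg}(R/k)$ is finite. ∎

**Lemma 2.3.** *Every consistent formula $\varphi$ over a difference field $A$ is implied by a consistent formula over $A$ whose solutions all have the same quantifier-free type over $A$ and are σ-algebraic over $A$. Consequently, if $A\le M$ and $M$ is difference-closed, then $A$ is difference-closed.*

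*Proof.* By (F4), choose a solution $a$ whose difference ideal over $A$ is maximal among solutions of $\varphi$. Add to $\varphi$ finitely many equations defining its zero set. All solutions now have the same ideal.

Suppose a coordinate of $a$ is not σ-algebraic over $A$. Projecting to that coordinate gives a consistent formula $\psi(x)$ with no σ-algebraic solution. By (F3) and compactness, $\psi$ is implied by an inequation $f(x)\ne0$, with $f$ a nonzero difference polynomial over $A$. For large $r$, a generic solution of $\sigma^r x=x$ satisfies this inequation, a contradiction.

The last assertion follows from the Tarski–Vaught test. ∎

## 3. The isolation theorem

Let $k$ be algebraically closed, let $E=k\langle b\rangle$, and assume $k\le E$. Put $n=\Delta(b/k)$ and $b_i=\sigma^i b$. By (F6), after replacing $b$ by $(b_0,\dots,b_r)$ for large $r$, there is $d$ such that
$$\operatorname{trdeg}(b_0,\dots,b_j/k)=d+nj\qquad\text{for all }j\ge0.\tag{1}$$
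Put $E_i=k(b_i)$, $E_{\le i}=k(b_j:j\le i)$ and $E_{\ge i}=k(b_j:j\ge i)$. In this section *free* means algebraically independent as pure fields. Counting transcendence degrees with (1) gives
$$E_{\le i}\text{ and }E_{\ge i}\text{ are free over }E_i.\tag{2}$$

The next lemma is akin to accessibility criteria in discrete-time control theory [AKM].

**Lemma 3.1.** *There is $m\ge1$ such that $E_{\le0}$ and $E_{\ge m}$ are free over $k$.*

*Proof.* For $j\ge0$, let $W_j$ be the algebraic locus of $b_0$ over $E_{\le-j}^{alg}$. These irreducible varieties form an increasing chain. So there is $m\ge 1$ such that $W_j=W$ is constant for $j\ge m$. By (2), $W_j$ is defined over $E_{-j}^{alg}$.

Let $c$ belong to the smallest field of definition of $W$. Then $\sigma^j c\in E_0^{alg}$ for all $j\ge m$. Since $\operatorname{trdeg}(E_0/k)$ is finite, $c$ is σ-algebraic over $k$. By Lemma 2.2, $c\in k$.

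Thus $W$ is defined over $k$, so $b_0$ is free from $E_{\le-m}$ over $k$. Shifting, $b_m$ is free from $E_{\le0}$ over $k$. Now apply (2) with $i=m$ and transitivity. ∎

**Lemma 3.2.** *The compositum of all finite separable σ-stable extensions of $E$ is finite over $E$.*

*Proof.* Put $E^-=E_{\le0}$ and $E^+=E_{\ge m}$. Let $S^\pm$ be their separable closures, and let $G^\pm=\operatorname{Gal}(S^\pm/E^\pm)$. By Lemma 3.1, and because $k$ is algebraically closed, $S^-$ and $S^+$ are linearly disjoint over $k$. Hence
$$\operatorname{Gal}(S^-S^+/E^-E^+)=G^-\times G^+.$$
The field $E$ is finitely generated over $E^-E^+$, so $E\cap S^-S^+$ is finite over $E^-E^+$. Therefore the restriction map from $G=\operatorname{Gal}(E^{sep}/E)$ to $G^-\times G^+$ has open image. The image contains a product $U^-\times U^+$ of open subgroups.

Let $N^\pm$ be the kernel of $G\to G^\pm$. Writing $(u^-,u^+)=(1,u^+)(u^-,1)$ shows that $N^-N^+$ contains the preimage of $U^-\times U^+$. So $N^-N^+$ is open in $G$.

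Now let $E(\gamma)$ be a finite separable σ-stable extension. Then $E(\gamma)=E(\sigma^j\gamma)$ for every $j\in\mathbb Z$. The minimal polynomial of $\gamma$ involves only finitely many $b_i$. So $\sigma^j\gamma\in S^+$ for $j\gg0$, and $\sigma^j\gamma\in S^-$ for $j\ll0$. Thus $E(\gamma)$ is fixed by both $N^+$ and $N^-$. It lies in the fixed field of $N^-N^+$, a finite extension that does not depend on $\gamma$. ∎

**Lemma 3.3.** *There is a quantifier-free $\theta\in\operatorname{tp}(b/k)$ such that every solution $b'$ with $\Delta(b'/k)\ge n$ has the same quantifier-free type over $k$ as $b$.*

*Proof.* Let $X$ be the algebraic locus of $(b_0,\dots,b_m)$ over $k$. It has dimension $d+nm$. By Lemma 3.1, its projection to the first and last blocks of coordinates has dimension $2d$. By the theorem on fibre dimension, there is a polynomial $g$ over $k$ with $g(b_0,b_m)\ne0$ such that
$$\operatorname{trdeg}(u/k(u_0,u_m))\le nm-d$$
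for all $u=(u_0,\dots,u_m)\in X$ with $g(u_0,u_m)\ne0$.

Let $\theta(x)$ say that $x$ is a zero of the difference ideal of $b$ over $k$ and that $g(x,\sigma^m x)\ne0$. This is a formula by (F4).

Let $b'$ be a solution with $\Delta(b'/k)\ge n$, and put $d'=\operatorname{trdeg}(b'/k)$. By (F6),
$$\operatorname{trdeg}(b'_0,\dots,b'_j/k)\ge d'+nj\qquad\text{for all }j\ge0.$$
Taking $j=m$ gives
$$d'+nm\le 2d'+(nm-d),$$
so $d'\ge d$. For each $j$, the tuple $(b'_0,\dots,b'_j)$ is therefore a specialization of $(b_0,\dots,b_j)$ of at least the same transcendence degree. The two tuples thus have the same ideal over $k$. ∎

**Proof of Theorem A.** It suffices to prove the theorem for a longer tuple contained in $\operatorname{acl}(kb)$, since the extra variables can be quantified existentially. Such a tuple still satisfies the hypothesis, by Lemma 2.2.

By Lemma 3.2, we may thus assume that $k\langle b\rangle$ has no proper finite separable σ-stable extension. We may then arrange (1) without changing this field. By (F5), the quantifier-free type of $b$ over $k$ implies its complete type. The formula of Lemma 3.3 is as required. ∎

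**Corollary 3.4.** *Let $k$ be algebraically closed.*

1. *If $k\le k\langle b\rangle$, the quantifier-free type of $b$ over $k$ has finitely many completions.*
2. *If $k\le k\langle e,a\rangle$ and $a$ is σ-algebraic over $k\langle e\rangle$, then $\operatorname{tp}(a/ke)$ is isolated.*
3. *If $k\le M$ and $T$ is a σ-transcendence basis of $M$ over $k$, then $M$ is atomic over $k\cup T$.*

*Proof.* (1) The space of completions is compact. Theorem A applies to each of its points, so it is discrete.

(2) Apply Theorem A to $(e,a)$. For every $a'$ we have $\Delta(ea'/k)\ge\Delta(e/k)=\Delta(ea/k)$. So $\theta(e,y)$ isolates the type.

(3) A tuple $a$ in $M$ is σ-algebraic over $k\langle S\rangle$ for some finite $S\subseteq T$. Its type over $kS$ is isolated by (2). This type implies its type over $kT$ by (F3), since $T\setminus S$ is σ-independent over $\operatorname{acl}(kSa')$ for every realization $a'$. ∎

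## 4. Extensions that add nothing σ-algebraic

The next lemma is a stable embeddedness statement. For related results see [BCHM] and [DH]; we include a proof.

**Lemma 4.1.** *Let $k\le L$, with $L$ algebraically closed. Let $k'$ be an algebraically closed σ-algebraic extension of $k$. Then:*

1. *$L\downarrow_k k'$;*
2. *$k'\le\operatorname{acl}(Lk')$;*
3. *$\operatorname{tp}(L/k)\vdash\operatorname{tp}(L/k')$, or equivalently $\operatorname{tp}(k'/k)\vdash\operatorname{tp}(k'/L)$.*

*Proof.* (1) Let $c$ be a tuple in $k'$. By (F2), the canonical base of $\operatorname{tp}(c/L)$ is σ-algebraic over $k$. So it lies in $k$.

(2) Let $c\in\operatorname{acl}(Lk')$ be σ-algebraic over $k'$. By (1), $L\downarrow_k k'c$. Hence $c\downarrow_{k'}L$, and $c\in k'$.

(3) Let $b$ be a tuple in $L$. By (1), all extensions of $\operatorname{tp}(b/k)$ to $k'$ are nonforking. If there were two, Lemma 2.1 would give infinitely many over some algebraically closed σ-algebraic extension $k''$ of $k$. They would have the same quantifier-free part. This contradicts (2) and Corollary 3.4(1), applied over $k''$. ∎

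**Lemma 4.2.** *Let $k\le L\subseteq N$, with $k$ and $N$ difference-closed. There is a difference-closed $M$ with $L\subseteq M\subseteq N$ such that $k\le M$ and $M$ is σ-algebraic over $L$.*

*Proof.* Choose an intermediate difference field $M$ maximal subject to the last two conditions. It is algebraically closed by Lemma 2.2.

Let $\varphi$ be a consistent formula over $M$, strengthened as in Lemma 2.3, and let $a\in N$ be a solution. We show that $k\le M\langle a\rangle$. Maximality then gives $a\in M$, so $M$ is difference-closed.

Let $c\in M\langle a\rangle$ be σ-algebraic over $k$. Write $c=g(a)$, with $g$ a difference rational function over $M$. All solutions of
$$\psi(z):\quad \exists y\,(\varphi(y)\wedge z=g(y))$$
have the same quantifier-free type over $M$. By Lemma 4.1(3), $\psi$ is implied by a formula in $\operatorname{tp}(c/k)$. Since $k$ is a model, $\psi$ has a solution $c'\in k$. Equality of quantifier-free types over $M$ forces $c=c'$. ∎

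## 5. Proof of Theorem B

Fix a countable difference-closed field $k$. Call a difference-closed field satisfying conditions 1–3 of Theorem B a *$k$-model with basis $T$*.

For such a field $M$ and $X\subseteq T$, let $M_X$ consist of the elements of $M$ that are σ-algebraic over $k\langle X\rangle$. Then $M_X\le M$, and $M_X$ is a $k$-model with basis $X$. It is countable if $X$ is.

### Countable bases

If $T$ is countable, a $k$-model with basis $T$ exists by Lemma 4.2, applied with $N$ countable. Every such model is countable and atomic over $k\cup T$, by Corollary 3.4(3). Hence it is constructible over $k\cup T$.

We record two further properties.

**(P1)** *If $T$ is countable, every permutation of $T$ fixing $X$ pointwise extends to an automorphism of $M$ fixing $M_X$ pointwise.*

Indeed, the permutation together with the identity on $M_X$ is elementary by (F3). The model $M$ is countable and atomic over $M_X\cup T$, by Corollary 3.4(3) with base $M_X$. So the map extends.

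**(P2)** *If $Y\subseteq\mathcal U^r$ is definable over $M$ and all its points are σ-algebraic over $M_X$, then $Y$ is definable over $M_X$.*

Indeed, by Lemma 4.1(3), each point of $Y$ lies in an $M_X$-definable subset of $Y$. By compactness, finitely many of these subsets cover $Y$.

### Arbitrary bases

For finite $I\subseteq T$, put
$$D_I(M)=k\cup T\cup\bigcup_{s\in I}M_{T\setminus\{s\}}.$$
Say that a definable set $Y$ *decides* a parameter set $D$ if all points of $Y$ have the same type over $D$. The commutator argument in the next proof is due to Bays, Hart, Hyttinen, Kesälä and Kirby [BHHKK, Proposition 6.2].

**Lemma 5.1.** *If $T$ is countably infinite, then $M$ is atomic over $D_I=D_I(M)$ for every finite $I\subseteq T$.*

*Proof.* The case $I=\emptyset$ is known. Assume the result for $I$. Let $u\in T\setminus I$, and let $a$ be a tuple in $M$. Choose a finite $S\supseteq I\cup\{u\}$ with $a\in M_S$, and choose $v\in T\setminus S$. Put $H=M_{T\setminus\{u,v\}}$.

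By (P1), the transposition of $u$ and $v$ extends to an automorphism $\pi$ fixing $H$ pointwise. It preserves $D_I$ setwise, and $a'=\pi(a)$ lies in $M_{T\setminus\{u\}}$. The model $M$ is atomic over $D_Ia'$. Let $Y$ be the definable set isolating $\operatorname{tp}(a/D_Ia')$.

Let $a^*$ be a point of $Y$ in $M$. By homogeneity, there is $g\in\operatorname{Aut}(M/D_Ia')$ with $g(a)=a^*$. Since $g$ fixes $k\cup T$, it preserves $H$ setwise. The automorphism $h=\pi^{-1}g\pi$ fixes $D_I$ and $a$ pointwise, and agrees with $g$ on $H$. So $gh^{-1}$ fixes $D_I\cup H$ pointwise and sends $a$ to $a^*$. As $M\prec\mathcal U$, it follows that $Y$ decides $D_I\cup M_{T\setminus\{u,v\}}$.

By (P2), $Y$ is also definable over $M_S$. For any $w\in T\setminus S$, use (P1) to exchange $v$ and $w$ while fixing $M_S$. This shows that $Y$ decides $D_I\cup M_{T\setminus\{u,w\}}$. Each tuple in $M_{T\setminus\{u\}}$ lies in one of the fields $M_{T\setminus\{u,w\}}$. Hence $Y$ decides $D_{I\cup\{u\}}$.

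Finally, $Y$ is defined over $D_Ia'\subseteq D_{I\cup\{u\}}$. So it isolates the type of $a$ over that set. ∎

**Lemma 5.2.** *Every $k$-model $M$ with basis $T$ is constructible over $k\cup T$.*

*Proof.* We may assume $T$ is uncountable. Fix a countably infinite $T_0\subseteq T$. For finite $I\subseteq T\setminus T_0$, put $N_I=M_{T_0\cup I}$.

Let $a$ be a tuple in $N_I$. By Lemma 5.1, some $Y$ isolates its type over $D_I(N_I)$. We claim that $Y$ decides $D_I(M)$.

Choose a finite $S$ with $I\subseteq S\subseteq T_0\cup I$ such that $Y$ is defined over $M_S$. Let $c$ be a tuple from $D_I(M)$. Choose a finite $S'$ with $S\subseteq S'\subseteq T$ such that each coordinate of $c$ lies in $k\cup S'$ or in some $M_{S'\setminus\{s\}}$ with $s\in I$. Some permutation of $T_0\cup S'$ fixes $S$ pointwise and maps $S'$ into $T_0\cup I$. By (P1), it extends to an automorphism $\tau$ of $M_{T_0\cup S'}$ fixing $M_S$. Then $\tau(c)$ lies in $D_I(N_I)$. So $Y$ decides $\tau(c)$, and therefore decides $c$. This proves the claim.

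Well-order the finite subsets of $T\setminus T_0$ so that sets of smaller size come first. Put $A_I=k\cup T\cup\bigcup_{J<I}N_J$. If $J<I$, then $J$ omits an element of $I$. Hence
$$D_I(N_I)\subseteq A_I\subseteq D_I(M).$$
By the claim, the countable set $N_I$ is atomic, hence constructible, over $A_I$. Concatenating these constructions gives a construction of $M$. ∎

By Ressayre's theorem and (F3), any bijection between bases of two $k$-models extends to a $k$-isomorphism of the models.

This also gives existence. Let $M$ have an infinite basis $T$, and let $u\in T$. Then $M\cong M_{T\setminus\{u\}}$ by an isomorphism matching the bases. So $M\le M'$ for some $k$-model $M'$ whose basis is $T$ together with one new element. Iterate transfinitely, taking unions at limit stages. The unions keep the countable closure property: a polynomial has its coefficients in one member of the chain, and all its roots lie in that member. Thus bases of all cardinalities occur.

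By Lemma 5.2, (F1) and (F3), a $k$-model with basis $T$ embeds over $k\langle T\rangle$ into every difference-closed extension of $k\langle T\rangle$. Conversely, any difference closure of $k\langle T\rangle$ embeds into this $k$-model, and so satisfies conditions 1–3. Theorem B follows. ∎

## 6. Isolation over algebraically closed fields

A type isolated over $E$ need not extend to an isolated type over $E^{alg}$. For Theorems C and D we need a class of types for which it does.

Fix an algebraically closed difference field $k$. Let $P$ consist of all elements of $\mathcal U$ that are σ-algebraic over $k$. In this section $A$ and $B$ denote small algebraically closed difference fields containing $k$. We have $A\cap P\le A$, so Lemma 4.1 gives
$$A\downarrow_{A\cap P}d\qquad\text{for every tuple }d\text{ in }P.\tag{3}$$
Say that $A$ has *finite type* if $A=\operatorname{acl}((A\cap P)\,e)$ for some tuple $e$.

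Let $a$ be σ-algebraic over $A$. We use the following standard notions of geometric stability theory (see [W]).

- $a$ is *foreign* over $A$ if $a\downarrow_A Bd$ whenever $B\supseteq A$, $a\downarrow_A B$, and $d$ is a tuple in $P$.
- $a$ is *internal* over $A$ if $a\in\operatorname{acl}(Bd)$ for some $B\supseteq A$ with $a\downarrow_A B$ and some tuple $d$ in $P$. (This is usually called almost internality.)

Both are properties of $\operatorname{tp}(a/A)$. Foreignness passes to nonforking extensions, and internality passes to all extensions. An independent tuple of foreign tuples is foreign.

**Lemma 6.1.** *If $a$ is not foreign over $A$, some element of $\operatorname{acl}(Aa)\setminus A$ is internal over $A$.*

*Proof.* Choose a tuple $b$ and a tuple $d$ in $P$ such that $a\downarrow_A b$ but $a$ depends on $bd$ over $A$. The canonical base of $\operatorname{tp}(bd/\operatorname{acl}(Aa))$ contains some $c\notin A$. This element is algebraic over finitely many $\operatorname{acl}(Aa)$-independent realizations $b_id_i$ of that type. By transitivity, $a\downarrow_A(b_i)_i$. So $c$ is internal. ∎

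**Proposition 6.2.** *Let $A$ have finite type, and let $a$ be foreign over $A$.*

1. *The quantifier-free type of $a$ over $A$ has finitely many completions, and $\operatorname{tp}(a/A)$ is isolated.*
2. *If $c$ is internal over $A$, then $a\downarrow_A c$ and $\operatorname{tp}(a/A)\vdash\operatorname{tp}(a/\operatorname{acl}(Ac))$.*

*Proof.* (1) Put $k'=A\cap P$. Write $A=E^{alg}$ with $E=k'\langle e\rangle$. Choose $e$ large enough that the zero set of the difference ideal of $a$ over $A$ is defined by equations over $E$.

Let $q$ be the quantifier-free type of $a$ over $A$, and let $\Sigma$ be the compact space of its completions. The group $H$ of difference field automorphisms of $A$ over $E$ is profinite. It preserves $q$ and acts continuously on $\Sigma$.

For each $(p_1,p_2)\in\Sigma^2$, choose $A$-independent realizations $a_1,a_2$. The quantifier-free type of $(a_1,a_2)$ over $A$ is the same for all these choices. When $p_1=p_2=\operatorname{tp}(a/A)$, foreignness gives $A\langle a_1,a_2\rangle\cap P=k'$. So $k'\le k'\langle e,a_1,a_2\rangle$ for every choice.

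By Corollary 3.4(1), there are only finitely many possibilities for $\operatorname{tp}(a_1a_2/E)$. If two pairs have the same type over $E$, the corresponding points of $\Sigma^2$ lie in the same $H$-orbit. Thus $H$ has finitely many orbits on $\Sigma^2$. They are closed because $H$ is compact, so they are open. The diagonal is a union of orbits, hence open. Therefore $\Sigma$ is discrete, and so finite.

By Corollary 3.4(2), $\operatorname{tp}(a/E)$ is isolated. Its realizations satisfy $q$, since $q$ is $H$-invariant. Adding a formula that separates $\operatorname{tp}(a/A)$ from the other points of $\Sigma$ isolates $\operatorname{tp}(a/A)$.

(2) Choose $B=\operatorname{acl}(Ab)$ and $d$ in $P$ with $c\downarrow_A B$ and $c\in\operatorname{acl}(Bd)$. Let $p_1,p_2$ be extensions of $\operatorname{tp}(a/A)$ to $\operatorname{acl}(Ac)$. Realize $p_i$ by $a_i$ with $a_i\downarrow_{Ac}B$. Then $a_i\downarrow_A B$, so $a_i\downarrow_A Bd$ by foreignness. In particular both $p_i$ are nonforking over $A$.

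Suppose $p_1\ne p_2$, and put $r=\operatorname{tp}(a_1/B)$. By the independence theorem, $r$ is consistent with $p_2$ as well as with $p_1$. So $r$ has two extensions to $\operatorname{acl}(Bd)$, both nonforking by foreignness.

By Lemma 2.1, $r$ has infinitely many nonforking extensions to a field $B'=\operatorname{acl}(B,d_j:j<\omega)$, with all $d_j$ in $P$. These extensions are foreign and have the same quantifier-free part. Since $B'$ has finite type, this contradicts (1). ∎

The following consequence is not needed later.

**Corollary 6.3.** *Let $p$ be a foreign type of SU-rank 1 over a field $A$ of finite type. Its set of realizations $X$ is definable, and each $X^r$ contains only finitely many types over $A$.*

*Proof.* Every tuple from $X$ is algebraic over $A$ and an independent subtuple, hence foreign. So all these tuples have isolated types. Apply compactness. ∎

## 7. Proof of Theorem C

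Let $k$ be countable and difference-closed, and define $P$ relative to $k$. Let $t$ be a difference indeterminate, and put $t_i=\sigma^i t$ and $K_0=k\langle t\rangle^{alg}$.

**Lemma 7.1.** *Every solution of*
$$\sigma(y)=y^2+ty,\qquad y\ne0\tag{4}$$
*lies outside $K_0$ and is foreign over $K_0$.*

*Proof.* Put $y_i=\sigma^i y$. Since $t\in k(y_0,y_1)$, the element $y$ is not σ-algebraic over $k$. Also, $y_i$ and $y_{i+1}$ are interalgebraic over $k(t_i)$. If $y$ were in $k(t_{-r},\dots,t_r)^{alg}$, this field of transcendence degree $2r+1$ would contain the $2r+2$ algebraically independent elements $y_{-r},\dots,y_{r+1}$. So $y\notin K_0$.

Suppose $y$ is not foreign. Since $\operatorname{acl}(K_0y)$ has transcendence degree 1 over $K_0$, Lemma 6.1 shows that $y$ is internal. So there are an algebraically closed difference field $B\supseteq K_0$ and a tuple $d$ in $P$ with $y\in\operatorname{acl}(Bd)\setminus B$.

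Put $C=B\cap P$ and $D=\operatorname{acl}(By)\cap P$. Applying (3) to $\operatorname{acl}(By)$ gives $y\in(BD)^{alg}$. Applying (3) to $B$ gives $\operatorname{trdeg}(D/C)\le1$. Choose a tuple $b$ in $B$ with $y\in D(b)^{alg}$, and consider the pure field $B_n=C(b,\sigma^n b)^{alg}$.

Both $y$ and $y_n$ are algebraic over $DB_n$, which has transcendence degree at most 1 over $B_n$. As $y$ is transcendental over $B$, it follows that $y_n$ is algebraic over $B_n(y)$.

Define polynomials $f_0(Y)=Y$ and $f_{i+1}=f_i\cdot(f_i+t_i)$. Then $y_n=f_n(y)$. The field $B_n(y)$ is algebraically closed in $B(y)$, so $f_n\in B_n[Y]$. Each $f_i$ with $i\le n$ is a monic divisor of $f_n$, and $B_n$ is algebraically closed. So each such $f_i$ lies in $B_n[Y]$. Hence
$$t_i=f_{i+1}/f_i-f_i\in B_n\qquad(0\le i<n).$$
These $n$ elements are algebraically independent over $C$, while $\operatorname{trdeg}(B_n/C)\le2|b|$. For large $n$ this is a contradiction. ∎

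Let $M$ be the difference closure of $k\langle t\rangle$. List its elements as $m_0,m_1,\dots$, each occurring infinitely often. Define
$$K_{n+1}=\begin{cases}\operatorname{acl}(K_nm_n)&\text{if }m_n\text{ is internal over }K_n,\\ K_n&\text{otherwise,}\end{cases}\qquad K=\bigcup_nK_n.$$
Each $K_n$ has finite type. The field $K$ is countable and algebraically closed. Since $k\le M$, its fixed field is that of $k$, which is pseudo-finite.

*The field $K$ is not difference-closed.* The system (4) is consistent: for $y$ transcendental over $K$, the assignment $y\mapsto y^2+ty$ extends $\sigma$ to an automorphism of $K(y)^{alg}$. By Lemma 7.1 and repeated use of Proposition 6.2(2), every solution lies outside $K_0$ and is independent from $K$ over $K_0$. So no solution lies in $K$.

*The model $M$ is atomic over $K$.* Let $a$ be a tuple in $M$. By supersimplicity, $a\downarrow_{K_n}K$ for some $n$. Suppose $a$ is not foreign over $K_n$. Lemma 6.1 gives an internal element $c\in\operatorname{acl}(K_na)\setminus K_n$. By independence, $c\notin K$. But $c$ lies in $M$ and stays internal over every later $K_j$, so the construction puts it in $K$. This contradiction shows that $a$ is foreign over $K_n$.

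By Proposition 6.2(1), $\operatorname{tp}(a/K_n)$ is isolated. By repeated use of Proposition 6.2(2), it implies $\operatorname{tp}(a/K)$.

Thus $M$ is the unique prime model over $K$. By (F1), it is the unique difference closure of $K$. ∎

## 8. Proof of Theorem D

We now take the base field of §6 to be the algebraic closure of the prime field, so that $A\cap P=A^\circ$. The next proposition holds in every characteristic.

**Proposition 8.1.** *Let $N$ be difference-closed with $N^\circ$ full. Then $N$ is full. If also $\Delta(N)$ is infinite, then $N$ is $\aleph_\varepsilon$-saturated.*

*Proof.* Let $A=\operatorname{acl}(e)\subseteq N$. We first show that $N$ realizes $\operatorname{tp}(c/A)$ whenever $c$ is internal over $A$. We may assume $c\downarrow_A N$.

Choose $b\downarrow_A c$ and $d$ in $P$ with $c\in\operatorname{acl}(Abd)$. By (3), applied to $\operatorname{acl}(Abc)$, we may take $d$ in $\operatorname{acl}(Abc)\cap P$. By Lemma 2.2, we may then take $d$ in $A\langle b,c\rangle\cap P$.

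So $d$ is given by difference rational functions of $(b,c)$ over $A$. The facts that these functions are defined, that $d$ lies in $P$, and that $c\in\operatorname{acl}(Abd)$ are witnessed by finitely many conditions $h(b,c)=0$ or $h(b,c)\ne0$. Here each $h$ is a polynomial over $A$ in the transforms of its variables. Write each as
$$h(x,c)=\sum_jh_j(x)\gamma_j,$$
with the $h_j$ over $A$ and the $\gamma_j\in A\langle c\rangle$ linearly independent over $A$. If $b'\downarrow_A c$, linear disjointness shows that $h(b',c)=0$ exactly when all $h_j(b')=0$.

Since $N$ is a model, it contains a tuple $b'$ at which the same $h_j$ vanish as at $b$. It follows that $c\in\operatorname{acl}(Dd')$ for some $d'$ in $P$, where $D=\operatorname{acl}(eb')\subseteq N$.

By supersimplicity, $eb'\downarrow_uD^\circ$ for some tuple $u$ in $D^\circ$. Hence $D^\circ=\operatorname{acl}(u)$. Since $N^\circ$ is full, it realizes $\operatorname{tp}(d'/D^\circ)$. This type implies $\operatorname{tp}(d'/D)$ by Lemma 4.1(3). So an automorphism over $D$ moves $d'$, and with it $c$, into $N$.

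Now let $a$ be any tuple σ-algebraic over $A$. We realize its type by induction on $\operatorname{trdeg}(\operatorname{acl}(Aa)/A)$, for all such $A$ simultaneously. If $a$ is foreign, its type is isolated by Proposition 6.2(1), hence realized. Otherwise, take an internal $c\in\operatorname{acl}(Aa)\setminus A$. After applying an automorphism over $A$, we may assume $c\in N$. The induction hypothesis then applies to $a$ over $\operatorname{acl}(Ac)$.

The last assertion follows from (F3). ∎

Let $K$ be as in Theorem D. By Lemma 2.3, the full field $K^\circ$ is difference-closed. Call a difference-closed $N\supseteq K$ *admissible* if $N^\circ=K^\circ$. We have three properties.

- **(a)** Every difference-closed extension of $K$ contains an admissible field. This is Lemma 4.2 for $K^\circ\le K$.
- **(b)** For every admissible $N$ there is an admissible $N'$ with $N\le N'$ and $\Delta(N')$ infinite. This is Lemma 4.2 for $N\le N\langle T\rangle$, with $T$ infinite.
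- **(c)** Every admissible $N$ with $\Delta(N)$ infinite is $\aleph_\varepsilon$-saturated, by Proposition 8.1.

In particular, $K$ has the same fixed field as some $\aleph_\varepsilon$-saturated model. So its fixed field is pseudo-finite and $\aleph_\varepsilon$-saturated. By Fact 1.1, $K$ has an $\aleph_\varepsilon$-closure $U$. This embeds over $K$ into an admissible field, so it is admissible. Let $U^*\le U$ consist of the elements σ-algebraic over $K$. It is difference-closed by Lemma 2.3.

*Existence.* Let $N$ be admissible, and take $N'$ as in (b). By (c), $U$ embeds into $N'$ over $K$. Since $N\le N'$, this embedding sends $U^*$ into $N$. By (a), $U^*$ is a difference closure of $K$.

*Uniqueness.* Let $M$ be another difference closure. We may assume $M\subseteq U^*$. A σ-transcendence basis $T$ of $U$ over $K$ is σ-independent over $M$. Lemma 4.2 gives a difference-closed $M'$ with $M\langle T\rangle\subseteq M'\subseteq U$ and $M\le M'$.

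The field $M'$ is admissible, and $\Delta(M')=\Delta(U)$ is infinite. By (c), it is $\aleph_\varepsilon$-saturated. Being contained in $U$, it is an $\aleph_\varepsilon$-closure of $K$. Fact 1.1 gives a $K$-isomorphism $M'\to U$. Restricting to the elements σ-algebraic over $K$ gives $M\cong_K U^*$. ∎

## 9. Proof of Proposition E

Let $\kappa=\kappa^{<\kappa}$ be uncountable. Then $\kappa$ is regular, and ACFA has a saturated model $M$ of cardinality $\kappa$ and characteristic $p$. Put $K=M^\circ$.

The field $K$ is algebraically closed, has cardinality $\kappa$, and has a $\kappa$-saturated pseudo-finite fixed field. It is not $\kappa$-saturated, since all its elements are σ-algebraic over $\mathbb F_p$. We show that $M$ is a $\kappa$-closure of $K$.

Let $N\supseteq K$ be a $\kappa$-saturated model. Write $M$ as the union of a continuous increasing chain $(A_i)_{i<\kappa}$ of algebraically closed difference fields of size $<\kappa$, with $A_0=\mathbb F_p^{alg}$. We build an increasing chain of embeddings $f_i:A_i\to N$ fixing $A_i\cap K$ pointwise, taking unions at limits.

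Suppose $f_i$ is given. We have $A_i\cap K\le A_i$, and $K$ is σ-algebraic over $A_i\cap K$. By Lemma 4.1(3), $f_i\cup\mathrm{id}_K$ is elementary. Its restriction to $A_i\cup(A_{i+1}\cap K)$ extends to $A_{i+1}$ by $\kappa$-saturation of $N$. This gives $f_{i+1}$.

The union of the $f_i$ embeds $M$ into $N$ over $K$. ∎

This counterexample has cardinality exactly $\kappa$. We do not decide the Conjecture for larger fields, or when $\kappa^{<\kappa}>\kappa$.
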